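# Clustering to Given Vertex Connectivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovach and Thilikos proved that it is fixed-parameter tractable to decide whether deleting at most $k$ edges can split a graph into exactly $t$ components with prescribed edge connectivities $\lambda_1\le\dots\le\lambda_t$. Neither $t$ nor the demands $\lambda_i$ are bounded by the parameter $k$. They proposed studying vertex connectivities instead. We settle that problem for both edge and vertex deletions.

For edge deletions we give a deterministic algorithm running in time $2^{O(k^4)}n^{O(1)}$. For vertex deletions we give one running in time $2^{O(k^4)}n^{O(1+\min\{t,\,k/\lambda_1\})}$, and the term $k/\lambda_1$ is optimal under the Exponential Time Hypothesis. Thus the vertex deletion problem, although W[1]-hard in general, is fixed-parameter tractable when the clusters are few or the demands are linear in $k$. The remaining combination, vertex deletions with edge connectivities, is W[1]-hard already for two clusters.

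## 1 Introduction

A good clustering of a network has parts that are internally well connected and have few links between them. Connectivity is a standard measure of the first requirement [11, 12]. Edge connectivity, however, does not detect a cluster held together by a single vertex: two large cliques sharing one vertex have large edge connectivity. Vertex connectivity does detect it. In the same way, clusters are sometimes separated more naturally by removing a few vertices than a few edges.

**Clustering by small cuts.** In $t$-Cut, at most $k$ edges must be deleted so that the graph falls into $t$ components. Kawarabayashi and Thorup [13] proved that this is fixed-parameter tractable (FPT) in $k$. Their method developed into recursive understanding [5] and unbreakable tree decompositions [7]. Recently, unbreakable decompositions have given single-exponential algorithms for Minimum Bisection [1, 15]. The vertex deletion analogue of $t$-Cut is W[1]-hard, as shown by Marx [17].

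Golovach and Thilikos [9] introduced Clustering to Given Connectivities (CGC), where the $i$-th component must in addition be $\lambda_i$-edge-connected. They showed that CGC is FPT in $k$, with a running time that is a tower of six exponentials, and they left vertex connectivity open. Their algorithm contracts vertex sets and makes the graph unbreakable with respect to edge cuts. Contraction does not preserve vertex connectivity, and unbreakability under edge cuts does not control vertex separators.

The meta-theorem of Lokshtanov et al. [16] concerns a fixed logical formula. It therefore does not directly cover unbounded demands, and it gives no explicit running time. Related work concerns deletions that preserve connectivity [2, 10] and additions that increase it [14].

**Our results.** We study the following problem.

> **Clustering to Given Vertex Connectivities (CGVC)**
>
> *Input:* An $n$-vertex graph $G$, positive integers $\lambda_1\le\dots\le\lambda_t$, and an integer $k\geq 0$.
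>
> *Task:* Decide whether at most $k$ edges can be deleted so that the resulting graph has exactly $t$ components $G_1,\dots,G_t$, where $G_i$ is $\lambda_i$-vertex-connected.

We call the $\lambda_i$ *demands* and the vertex sets of the $G_i$ *clusters*. The problems Vertex-Deletion CGVC and Vertex-Deletion CGC are obtained from CGVC and CGC by deleting at most $k$ vertices instead of edges.

**Theorem 1.** *CGVC can be solved in time $2^{O(k^4)}n^{O(1)}$.*

CGC reduces to CGVC with the same parameter (Section 4.1), so this bound also applies to CGC.

**Theorem 2.** *Vertex-Deletion CGVC can be solved in time $2^{O(k^4)}n^{O(1+\min\{t,\,k/\lambda_1\})}$.*

In particular, the problem is FPT for every fixed $t$ and arbitrary demands. It is also FPT for arbitrary $t$ whenever $\lambda_1\ge\varepsilon k$ for a fixed $\varepsilon>0$. The next theorem shows that such restrictions are needed.

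**Theorem 3.**

1. *For every $\lambda\ge1$, Vertex-Deletion CGVC with all demands equal to $\lambda$ is W[1]-hard parameterized by $k+t$. Unless the Exponential Time Hypothesis (ETH) fails, it has no algorithm running in time $f(k)\,n^{o(k/\lambda)}$.*
2. *Vertex-Deletion CGC is W[1]-hard parameterized by $k$, even for $t=2$.*

Together with [9], this classifies all four variants.

| | edge connectivity | vertex connectivity |
|---|---|---|
| **delete edges** | FPT [9] | FPT |
| **delete vertices** | W[1]-hard for $t=2$ | W[1]-hard, but FPT for bounded $t$ or bounded $k/\lambda_1$ |

Both algorithms are deterministic and use dynamic programming over the decomposition of Cygan et al. [7]. Partial solutions are compared through the flows they can carry, so no mimicking networks are built. In a large bag, we show that distant modifications of the main cluster do not interact. For Theorem 2 we also prove that the deleted vertices adjacent to three clusters can be listed, once one vertex of each of these clusters is known. This leads to the exponent $k/\lambda_1$.

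Several ingredients are adapted from earlier work. The treatment of large demands and disconnected graphs in Section 4.1 follows [9]. Branching on farthest minimum cuts comes from [4, 17], and uncrossing of isolating cuts from [8]. The search tree in Lemma 5 is that of Monien [18]. The reduction for Theorem 3(1) is a blown-up version of the one in [17].

**Paper organization.** Section 2 contains definitions. Section 3 solves an annotated problem with bounded demands on connected graphs. Section 4 derives Theorems 1 and 2, Section 5 proves Theorem 3, and Section 6 lists open problems.

## 2 Preliminaries

Graphs are finite, simple and undirected. We refer to [6] for parameterized complexity. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. The case $k=0$ is trivial, so we assume $k\ge1$.

A *separation* is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between its *strict sides* $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. A *$\lambda$-split* is a separation of order less than $\lambda$ with both strict sides nonempty.

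A graph is *$\lambda$-connected* if it is nonempty, has no $\lambda$-split and, when $\lambda\ge2$, has more than $\lambda$ vertices. Thus 1-connected means connected. A vertex set is $\lambda$-connected if it induces a $\lambda$-connected graph. A $\lambda$-connected graph is also $\lambda$-edge-connected. As in [9], a single vertex is $\lambda$-edge-connected for every $\lambda$.

**Observation 1.** *If $C\subseteq M$ is $\lambda$-connected and $(X,Y)$ is a $\lambda$-split of $G[M]$, then $C\subseteq X$ or $C\subseteq Y$.*

**Farthest minimum cuts.** For disjoint vertex sets $A\neq\emptyset$ and $B$, let
$$\nu(A,B)=\min\{|N(R)| : A\subseteq R\subseteq V(G)\setminus B\}.$$
This value is nondecreasing in both arguments and can be computed by a maximum flow. Since $|N(\cdot)|$ is submodular, the union $R(A,B)$ of all minimizers is a minimizer. A vertex $z\notin B$ belongs to it if and only if $\nu(A\cup\{z\},B)=\nu(A,B)$. This gives the following.

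**Observation 2.** *The set $R=R(A,B)$ is computable in polynomial time. Let $C$ be a connected set with $A\subseteq C$ and $C\cap B=\emptyset$. Then either $C\subseteq R$, or $C$ contains a vertex $z\in N(R)$, and for every such $z$ we have $\nu(A,B)<\nu(A\cup\{z\},B)\le|N(C)|$.*

**Unbreakable decompositions.** For a node $u$ of a rooted tree decomposition, let $\beta(u)$ be its bag and $\gamma(u)$ the union of the bags in its subtree. The *adhesion* $\sigma(u)$ is the intersection of $\beta(u)$ with the parent bag, and is empty at the root. Put $\alpha(u)=\gamma(u)\setminus\sigma(u)$.

**Proposition 1** (Cygan et al. [7, Theorem 1.2])**.** *Given a connected graph $G$ and an integer $K$, one can compute in time $2^{O(K\log K)}n^{O(1)}$ a rooted tree decomposition such that for every node $u$:*

1. *$|\sigma(u)|\le K$;*
2. *every separation $(X,Y)$ of $G$ of order at most $K$ has $|X\cap\beta(u)|\le K$ or $|Y\cap\beta(u)|\le K$;*
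3. *if $u$ is not the root, then $\sigma(u)\ne\emptyset$, $G[\alpha(u)]$ is connected, and $N(\alpha(u))=\sigma(u)$.*

In [7], the last property is stated for nodes with nonempty adhesion. In a connected graph, a node with empty adhesion has $\gamma(u)\in\{\emptyset,V(G)\}$. Pruning and rerooting therefore give the form above.

## 3 Bounded demands for connected input graphs

We treat both kinds of deletion together, as an *edge mode* and a *vertex mode*. A *labeling* of $X\subseteq V(G)$ is a map $\varphi\colon X\to\{0,\dots,t\}$ with the following restrictions and cost.

- In edge mode, label $0$ is not used. The *cost* is the number of edges whose ends have different labels.
- In vertex mode, no edge of $G[X]$ joins two different nonzero labels. The *cost* is the number of vertices labeled $0$.

> **Annotated CGVC**
>
> *Input:* A mode, a connected graph $G$, integers $k'\le k$, demands $\lambda_1,\dots,\lambda_t\le k+1$ with $t\le k+1$, and sets $U_1,\dots,U_t\subseteq V(G)$. In vertex mode, all $U_i=V(G)$.
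>
> *Task:* Find, if one exists, a labeling $\varphi$ of $V(G)$ of cost at most $k'$ such that each $C_i=\varphi^{-1}(i)$, $i\geq1$, is a $\lambda_i$-connected subset of $U_i$.

We call such a labeling a *solution*. Every union $D$ of its clusters satisfies $|N(D)|\le k$.

**Theorem 4.** *Annotated CGVC can be solved in time $2^{O(k^4)}n^{O(1)}$ in edge mode, and in time $2^{O(k^4)}n^{t+O(1)}$ in vertex mode.*

Throughout this section, $K=2k$, and we fix the decomposition given by Proposition 1.

### 3.1 Auxiliary results

Let $\varphi$ be a labeling of $V(G)$, and let $\psi$ be a labeling of $N[A]$ that agrees with $\varphi$ on $N(A)$. We write $\varphi\triangleleft\psi$ for the labeling equal to $\psi$ on $A$ and to $\varphi$ elsewhere.

A *table* for $A$ is a family $\mathcal T$ of labelings of $N[A]$ with the following property: for every solution $\varphi$, some $\psi\in\mathcal T$ agrees with $\varphi$ on $N(A)$ and makes $\varphi\triangleleft\psi$ a solution.

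**Lemma 1.** *There is a bound $q=2^{O(k^3)}$ such that, given a table $\mathcal T$ for a set $A$ with $|N(A)|\le3K$, one can compute a table for $A$ of size at most $q$ in time $2^{O(k^3)}|\mathcal T|\,n^{O(1)}$.*

*Proof.* Let $Z=N(A)$. Call a labeling $\psi$ of $N[A]$ *admissible* if the following hold for every $i\ge1$.

- $\psi^{-1}(i)\subseteq U_i$.
- If a nonempty set $D\subseteq A\cap\psi^{-1}(i)$ has fewer than $\lambda_i$ neighbors in $\psi^{-1}(i)$, then $\psi^{-1}(i)\subseteq N[D]$.

The restriction of a solution to $N[A]$ is admissible. Admissibility can be tested by minimum cut computations, after guessing a vertex of $D$ and a vertex of $\psi^{-1}(i)\setminus N[D]$.

A *segment* is a directed walk with both ends in $Z$, possibly equal, whose interior is a nonempty path in $G[A]$. A *signature* specifies:

- (a) the labels on $Z$;
- (b) the cost on $A$, that is, the number (at most $k$) of cut edges incident with $A$, or of zeros in $A$;
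- (c) the numbers $\min\{|A\cap\psi^{-1}(i)|,\,k+2\}$ for $i\ge1$;
- (d) for every ordered pair of distinct $x,y\in Z$ with the same nonzero label, two vectors $d^+_{xy},d^-_{xy}$ of nonnegative integers indexed by $Z$. The entries $d^+_{xy}(x)$ and $d^-_{xy}(y)$ are at most $k+1$, and all other entries are at most $1$.

There are $2^{O(k^3)}$ signatures. An admissible $\psi$ *realizes* a signature if it has the values (a)–(c) and satisfies the following for each pair $x,y$ in (d). The set $\psi^{-1}(\psi(x))$ contains a family of segments with disjoint interiors, of which exactly $d^+_{xy}(v)$ start at $v$ and exactly $d^-_{xy}(v)$ end at $v$, for every $v\in Z$. Each of these conditions is a maximum flow problem.

For every signature, we keep one member of $\mathcal T$ that realizes it, if there is one.

To see that the result is a table, take any solution. After one replacement from $\mathcal T$, we have a solution $\varphi$ whose restriction to $N[A]$ lies in $\mathcal T$. For each pair of nonadjacent $x,y\in Z\cap C_i$, fix $\lambda_i$ internally disjoint paths from $x$ to $y$ in $G[C_i]$. Let $d^\pm_{xy}$ count the ends of the segments on these paths, and use zero vectors for adjacent pairs. The restriction of $\varphi$ realizes the resulting signature, so we have kept some $\psi$ that realizes it.

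We claim that $\varphi'=\varphi\triangleleft\psi$ is a solution. Its cost is that of $\varphi$. Its classes $C_i'$ lie in $U_i$ and are large enough by (c). It remains to exclude a $\lambda_i$-split $(X,Y)$ of $G[C'_i]$. Put $Z_i=Z\cap C_i=Z\cap C_i'$.

Suppose that $Z_i$ contains vertices $x\in X\setminus Y$ and $y\in Y\setminus X$. In the fixed paths from $x$ to $y$, replace the segments by those provided by $\psi$. All in-degrees and out-degrees outside $A$ are preserved. We obtain an integral flow of value $\lambda_i$ from $x$ to $y$ in $G[C_i']$, with at most one unit through every other vertex. This contradicts $|X\cap Y|<\lambda_i$.

So we may assume $Z_i\subseteq Y$. Let $D$ be a component of $G[X\setminus Y]$. It avoids $Z$, so either $D\subseteq A$ or $D\cap N[A]=\emptyset$.

If $D\subseteq A$, admissibility gives $\psi^{-1}(i)\subseteq N[D]$. Hence $|Z_i|<\lambda_i$, and $Y\setminus X$ contains a vertex outside $N[A]$. That vertex belongs to $C_i$, and $C_i$ meets $A$ by (c). So $Z_i$ separates $G[C_i]$, a contradiction.

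If $D\cap N[A]=\emptyset$, then $D\subseteq C_i$, and $D$ has fewer than $\lambda_i$ neighbors in $C_i$. Hence $C_i\subseteq N[D]$, and $C_i$ avoids $A$. By (c) we get $C_i'=C_i$, again a contradiction. ∎

**Lemma 2.** *Let $A_1,\dots,A_s$ be pairwise disjoint and pairwise nonadjacent sets with $|N(A_1)\cup\dots\cup N(A_s)|\le3K$. Given tables of size at most $q$ for them, one can compute a table of size at most $q$ for their union in time $2^{O(k^3)}n^{O(1)}$.*

*Proof.* For two sets, take all labelings of $N[A_1\cup A_2]$ whose restrictions belong to the two tables. They form a table, because a solution can be changed first on $A_1$ and then on $A_2$. Apply Lemma 1, and add the remaining sets one at a time. ∎

### 3.2 High connectivity phase

Fix a node $u$ whose bag $\beta=\beta(u)$ has more than $3K$ vertices. Sort the children $c$ of $u$ into classes with equal adhesion. For each class, call the union of its sets $\alpha(c)$ a *pocket*.

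The pockets partition $\gamma(u)\setminus\beta$ and are pairwise nonadjacent. Their neighborhoods are distinct nonempty subsets of $\beta$ of size at most $K$. Every component of a pocket $A$ is adjacent to all of $N(A)$. We assume that each pocket $A$ has a table $\mathcal T_A$ of size at most $q$. Our goal is a table for $\alpha(u)$.

**Lemma 3.** *Every solution has a label $b\ge1$, called its big label, with $|\beta\setminus C_b|\le K$.*

*Proof.* For a set $I$ of nonzero labels, let $D_I=\bigcup_{i\in I}C_i$. The separation $(N[D_I],V(G)\setminus D_I)$ has order at most $k$. Hence $|D_I\cap\beta|\le K$ or $|\beta\setminus D_I|\le K$.

The second inequality holds when $I$ contains all nonzero labels. Take a minimal $I$ for which it holds. This set is nonempty. If it were the union of two proper subsets, each would satisfy the first inequality, and we would get $|\beta|\le3K$. So $|I|=1$. ∎

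We define an auxiliary graph $H$. Start with $G[\beta]$. For each pocket $A$, add a node adjacent to $N(A)$. Add one more node $o$, adjacent to $\sigma(u)$. Let $\pi\colon V(G)\to V(H)$ fix $\beta$, send each pocket to its node, and send $V(G)\setminus\gamma(u)$ to $o$. Adjacent vertices have equal or adjacent images.

A node is *light* if its degree in $H$ is at most $\Delta=4^K+3K+1$. The pocket nodes and $o$ are light. **Distances between nodes are always measured in the subgraph of $H$ induced by the light nodes.** A ball of radius $r$ thus has at most $\Delta^{r+1}$ nodes.

**Lemma 4.** *Let $X\subseteq V(G)$ satisfy $|N(X)|\le K$ and $|X\cap\beta|\le K$. Then all nodes of $\pi(X)$ are light. If $X$ is connected, they are pairwise at distance at most $2K$.*

*Proof.* Let $x\in X\cap\beta$. Its neighbors in $\beta$ belong to $N[X]\cap\beta$, which has at most $2K$ elements. At most $K$ pockets meet $N(X)$. Any other pocket $A$ adjacent to $x$ lies inside $X$, because each of its components is adjacent to $x$. Then $N(A)\subseteq N[X]\cap\beta$, so there are at most $4^K$ such pockets. Counting $o$ as well, $x$ has degree at most $\Delta$.

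If $X$ is connected, so is $\pi(X)$. It contains at most $K$ vertices of $\beta$, and its other nodes are pairwise nonadjacent. The distance bound follows. ∎

**Lemma 5.** *In edge mode, a table for $\alpha(u)$ can be computed in time $2^{O(k^4)}n^{O(1)}$.*

*Proof.* For each label $b$ we build a family that serves all solutions with big label $b$, and we output the union of these families. Fix $b$ and put $\lambda=\lambda_b$.

*The set $M$.* Start with $M=U_b$. While $G[M]$ has a $\lambda$-split $(X,Y)$, replace $M$ by whichever of $X,Y$ contains more vertices of $\beta$.

For any solution with big label $b$, the inclusion $C_b\subseteq M$ is preserved. Indeed, by Observation 1 one side contains $C_b$, and hence more than $2K$ vertices of $\beta$. The other side contains at most $K+\lambda-1\le2K$ of them. At the end, $G[M]$ has no $\lambda$-split.

*Regular labelings.* Call a labeling $\varphi$ of $V(G)$ *regular* if:

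- its cost is at most $k$;
- at most $K$ vertices of $\beta$ have a label other than $b$;
- for every pocket $A$, its restriction to $N[A]$ is constant or belongs to $\mathcal T_A$.

Every solution with big label $b$ can be made regular by changing it inside pockets only. So it suffices to serve regular solutions.

Let $D(\varphi)$ be the set of vertices with a label other than $b$. The *active* nodes of a regular $\varphi$ are the vertices of $D(\varphi)\cap\beta$ and the pockets $A$ for which $\varphi$ is not constant on $N[A]$.

An active pocket is incident with a cut edge, so at most $k$ pockets are active. In total there are at most $3k$ active nodes, and they are light by Lemma 4. A given set of active nodes leaves at most $t^Kq^k=2^{O(k^4)}$ possibilities for the restriction of $\varphi$ to $\gamma(u)$. Finally, an inactive pocket that meets $D(\varphi)$ has all its neighbors in $D(\varphi)\cap\beta$. Therefore:

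$$\text{every node of }\pi(D(\varphi))\setminus\{o\}\text{ is within distance one of an active node.}\tag{1}$$

Two light nodes are *linked* if their distance is at most $\rho=2K+4$. The *groups* of $\varphi$ are the connected components of this relation on the active nodes together with $o$.

Let $P$ be a component of $G[D(\varphi)]$. Then $\pi(P)$ meets some group. This is clear unless $P$ lies inside one pocket. In that case the pocket is active, since $P$ has a neighbor labeled $b$. By Lemma 4, $\pi(P)$ meets only one group.

For a group $J$, let $D_J$ be the union of the components $P$ for which $\pi(P)$ meets $J$. If $o\notin J$, then $D_J\subseteq\alpha(u)$, because $o$ is adjacent to all of $\sigma(u)$.

For each pocket $A$, the set $D(\varphi)\cap N[A]$ lies in a single $D_J$. If $A$ is active, $J$ is the group of $A$. If $A$ is inactive, this holds because $N[A]$ is connected and has a single label. Consequently, if we keep $\varphi$ on some of the sets $D_J$ and use label $b$ elsewhere, we get a regular labeling. Its active nodes are exactly those of the groups we kept. Let $\varphi_J$ be the labeling obtained by keeping only $J$.

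*Patches.* A *patch* is a regular labeling $\chi$ such that:

- $D(\chi)\subseteq\alpha(u)$, and the active nodes of $\chi$ form a nonempty set that is connected under linking;
- for each $i\ne b$, the set $\chi^{-1}(i)$ is empty or is a $\lambda_i$-connected subset of $U_i$;
- $G[M\setminus D(\chi)]$ has no $\lambda$-split.

The *profile* of $\chi$ consists of its cost and the set of labels it uses. Each node is linked to $2^{O(k^2)}$ nodes, so all patches can be listed in time $2^{O(k^4)}n^{O(1)}$.

**Claim A.** *Let $\varphi$ be a regular solution, and let $D'$ be a union of components of $G[D(\varphi)]$. Then $G[M\setminus D']$ has no $\lambda$-split. In particular, $\varphi_J$ is a patch for every group $J$ with $o\notin J$.*

*Proof of Claim A.* Suppose $(X,Y)$ is such a split. By Observation 1 we may assume $C_b\subseteq Y$. Then $X\setminus Y\subseteq D(\varphi)\setminus D'$, so $X\setminus Y$ has no neighbor in $D'$. Hence $(X,\,Y\cup(M\cap D'))$ is a $\lambda$-split of $G[M]$, a contradiction.

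For the last statement, note that each cluster other than $C_b$ is connected. It is therefore contained in $D_J$ or disjoint from it. ◇

**Claim B.** *Let $\varphi$ be a regular solution, and let $J$ be a group with $o\notin J$ and $D_J\subseteq M$. Let $\Omega$ be the union of the other groups, and put $D_0=D(\varphi)\setminus D_J$. Let $\chi$ be a patch with the same profile as $\varphi_J$, none of whose active nodes is linked to a node of $\Omega$. Then the labeling $\varphi'$ equal to $\varphi$ on $D_0$ and to $\chi$ elsewhere is a regular solution. Its groups are those of $\varphi$, with $J$ replaced by the set of active nodes of $\chi$.*

*Proof of Claim B.* By (1),
$$\pi(D_0)\text{ and }\pi(D(\chi))\text{ are at distance greater than }2K+2.\tag{2}$$
So $D_0$ and $D(\chi)$ are disjoint and nonadjacent, and no set $N[A]$, for a pocket $A$, meets both. Hence $\varphi'$ has the same cost as $\varphi$, all its clusters with labels other than $b$ are as required, and its restrictions to the sets $N[A]$ are constant or belong to the tables.

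Let $C'$ be the class of label $b$ in $\varphi'$. Then $C'\subseteq C_b\cup D_J\subseteq M\subseteq U_b$. Also $|C'\cap\beta|\ge|\beta|-2K>K\ge\lambda$.

Suppose that $G[C']$ has a $\lambda$-split, with strict sides $X_1$ and $X_2$. A neighbor of $X_j$ in $G$ lies in the separator or is an end of a cut edge. Hence every component of $G[X_j]$, and $X_j$ itself, has at most $\lambda-1+k\le K$ neighbors in $G$. Applying Proposition 1 to $(N[X_1],V(G)\setminus X_1)$, we see that $X_1$ or $X_2$ contains at most $K$ vertices of $\beta$. Let $X$ be a component of that side.

By Lemma 4 and (2), $X$ cannot have neighbors in both $D_0$ and $D(\chi)$.

- If $X$ has no neighbor in $D_0$, then it has fewer than $\lambda$ neighbors in $M\setminus D(\chi)$. These separate it from the other strict side, contradicting the definition of a patch.
- If $X$ has no neighbor in $D(\chi)$, the same holds in $M\setminus D_0$, contradicting Claim A.

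Thus $\varphi'$ is a solution. Since $|C'\cap\beta|>K$, Lemma 3 shows that its big label is $b$. So $\varphi'$ is regular, and the statement about groups follows from the choice of $\chi$. ◇

*Selecting few patches.* For each profile, we select patches by a search tree. A call receives a set $\Omega'$ of light nodes, initially empty. It selects a patch of this profile with no active node linked to a node of $\Omega'$, and stops if there is none. If $|\Omega'|<3k+1$, it then recurses on $\Omega'\cup\{y\}$ for every node $y$ linked to an active node of the selected patch. Over all profiles, $2^{O(k^3)}$ patches are selected.

Let $\Omega$ be a set of at most $3k+1$ light nodes. Suppose that some patch of the given profile has no active node linked to $\Omega$. Then some selected patch has the same property. To see this, follow the search tree while keeping $\Omega'\subseteq\Omega$. A patch is selected at every such call. If it is linked to some $y\in\Omega$, then $y\notin\Omega'$, and we continue with $\Omega'\cup\{y\}$.

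*The table.* If a regular solution $\varphi$ exists, then $V(G)\setminus M\subseteq D(\varphi)$. By (1), the set $\pi(V(G)\setminus M)$ then consists of at most $3k(\Delta+1)+1$ light nodes. If this fails, we discard $b$.

Otherwise, let $\Gamma_0$ consist of $o$, the nodes of $\pi(V(G)\setminus M)$, and the active nodes of the selected patches. Let $\Gamma$ be the set of light nodes within distance $3k\rho+1$ of $\Gamma_0$. Then $|\Gamma|=2^{O(k^3)}$. We output every labeling of $\gamma(u)$ determined by a set of at most $3k$ active nodes from $\Gamma$, with at most $k$ pockets among them, together with their labels and table entries. There are $2^{O(k^4)}$ such labelings.

Consider a regular solution and one of its groups $J$. If $o\in J$, then $J\subseteq\Gamma$. The same holds if $D_J\not\subseteq M$, by (1) applied to $\varphi_J$. Each remaining group can be replaced by a selected patch, one group after another, using Claims A and B. These replacements change labels only in $\alpha(u)$. They end in a solution whose active nodes all lie in $\Gamma$, and whose restriction to $\gamma(u)$ we have output. ∎

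**Lemma 6.** *In vertex mode, a table for $\alpha(u)$ can be computed in time $2^{O(k^4)}n^{t+O(1)}$.*

*Proof.* Let $\varphi$ be a solution. We may assume that its restriction to $N[A]$ belongs to $\mathcal T_A$ for every pocket $A$. We describe a sequence of guesses that leads to a suitable labeling of $\gamma(u)$. The table contains the outcomes of all sequences.

Guess the big label $b$, the labels on $\sigma(u)$, and one vertex $r_i\in C_i$ for each $i\ne b$. Let $D=\bigcup_{i\ne b}C_i$, where $i$ ranges over nonzero labels. Let $\Gamma$ be the set of light nodes within distance $2K+1$ of the nodes $\pi(r_i)$. Then $|\Gamma|=2^{O(k^2)}$. By Lemma 4, $\Gamma$ contains $\pi(D)$ and every pocket $A$ with $N[A]\cap D\ne\emptyset$. Guess the at most $K$ vertices of $D\cap\beta$, together with their labels.

Call a pocket $A$ *special* if $N[A]$ meets $D$ and $A$ is not contained in a cluster that meets $N(A)$. Suppose that a special pocket has no vertex labeled $0$. Then all of $N(A)$ is labeled $0$, so each component of $A$ is an entire cluster. Hence at most $k+t$ pockets are special. Guess them in $\Gamma$, together with their table entries.

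A pocket that is not special lies in $C_i$ if it is adjacent to $C_i\subseteq D$, and otherwise avoids $D$. We therefore know $D\cap\gamma(u)$ and its labels, and thus also $N[D]\cap\alpha(u)$. There are $2^{O(k^4)}n^{t-1}$ sequences of guesses.

Put
$$R=(\alpha(u)\setminus N[D])\cup(C_b\cap\sigma(u)).$$
While some nonempty connected set $X\subseteq R\cap\alpha(u)$ with $|X|\le k$ has fewer than $\lambda_b$ neighbors in $R$, remove $X$ from $R$. The vertices of such a set have degree at most $2k$ in $G[R]$, so it can be found in time $k^{O(k)}n^{O(1)}$. At the end, give label $b$ to $R$, keep the labels on $\sigma(u)$ and on $D$, and give label $0$ to the rest of $\alpha(u)$.

The inclusion $C_b\cap\gamma(u)\subseteq R$ is preserved throughout. Otherwise, $X\cap C_b$ would be a nonempty set of at most $k$ vertices with fewer than $\lambda_b$ neighbors in $C_b$. This is impossible, as $C_b$ is $\lambda_b$-connected and $|C_b|>2K$.

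Thus the only change to $\varphi$ is that the vertices of $R\setminus C_b$ receive label $b$ instead of $0$. There are at most $k$ of them, they lie in $\alpha(u)$, and none is adjacent to $D$. If $G[C_b\cup R]$ had a $\lambda_b$-split, then by Observation 1 one strict side would lie in $R\setminus C_b$. A component of that side could still be removed from $R$, a contradiction. So the new labeling is a solution. ∎

### 3.3 Proof of Theorem 4

We compute a table of size at most $q$ for every set $\alpha(u)$, from the leaves to the root.

If $|\beta(u)|\le3K$, Lemma 2 gives a table for the union of the sets $\alpha(c)$ over all children $c$. Extending its members to $\beta(u)$ in all possible ways gives a table for $\alpha(u)$.

If $|\beta(u)|>3K$, Lemma 2 gives tables for the pockets, and we apply Lemma 5 or Lemma 6.

In both cases we reduce the resulting table by Lemma 1. At the root, $\alpha(u)=V(G)$, so the table contains a solution whenever one exists. We test each of its members. The running time follows from the lemmas. ∎

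## 4 The algorithms for general instances

### 4.1 Edge deletion

*Proof of Theorem 1.* Restoring a deleted edge inside a cluster does not decrease its connectivity. We may therefore assume that only edges between clusters are deleted.

Suppose first that $G$ is connected. We may assume $t\le k+1$, since otherwise there is no solution. Call two vertices equivalent if no set of at most $k$ edges separates them. The equivalence classes can be computed by maximum flows. A $(k+1)$-connected cluster is $(k+1)$-edge-connected and has at most $k$ outgoing edges, so it is exactly one class.

For each demand $\lambda_i>k+1$, let $U_i$ be the union of the $\lambda_i$-connected classes, and lower the demand to $k+1$. For every other demand, let $U_i=V(G)$. This gives an equivalent instance of Annotated CGVC, to which Theorem 4 applies.

Now let $G$ be arbitrary. A $(k+1)$-connected component is a cluster in every solution. By swapping demands, we may assign to it the largest demand it satisfies, and we reject if there is none. Remove the component and that demand, and repeat until no such component remains.

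A solution splits at most $k$ components, into at most $2k$ clusters in total. Only these clusters can satisfy demands above $k$. We reject if there are more than $2k$ such demands. Otherwise, the demands take at most $3k$ distinct values.

Guess, for each split component, the multiset $\Lambda_j$ of demands it serves and its budget $k_j$, where $\sum_jk_j\le k$. There are $k^{O(k)}$ guesses. Create one slot for each pair $(\Lambda_j,k_j)$ and one for each remaining demand. A component fits the slot $(\Lambda_j,k_j)$ if the corresponding connected instance has a solution. It fits the slot of a demand if it already satisfies that demand. The guess extends to a solution if and only if there is a perfect matching between components and slots that fit. ∎

Theorem 1 also covers CGC. First lower all demands above $n$ to $n$, which does not change the answer. Replace every vertex by a clique on $2n+k+2$ vertices. Replace every edge by one edge between the corresponding cliques, so that these new edges form a matching. No solution splits a clique.

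For $\lambda\le n$, the cliques of a vertex set $C$ form a $\lambda$-connected graph if and only if $G[C]$ is $\lambda$-edge-connected. Indeed, deleting fewer than $\lambda$ vertices leaves every clique nonempty and destroys fewer than $\lambda$ matching edges. Conversely, deleting one end of each edge of a smaller edge cut disconnects the graph.

### 4.2 Vertex deletion

We write $S$ for the deleted set of a solution. A *root* of a cluster is a guessed vertex of it. As before, the algorithm explores all sequences of guesses, and it accepts only after verifying a solution.

**Lemma 7.** *Vertex-Deletion CGVC can be solved in time $2^{O(k^4)}n^{O(t)}$.*

*Proof.* If $t>k$, try all sets of at most $k$ vertices. Otherwise, guess a root $r_j\in C_j$ for every $j$. We first eliminate the demands above $k+1$, one at a time.

Let $\lambda_i>k+1$. Let $W$ consist of $r_i$, its neighbors, and all vertices joined to $r_i$ by $k+1$ internally disjoint paths. Then
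$$C_i\subseteq W\subseteq C_i\cup S.$$

For each $j\neq i$, we guess $N(C_j)\cap W$ as follows. Start with $A=\{r_j\}$ and let $R=R(A,W)$. If $C_j\not\subseteq R$, guess a vertex of $C_j\cap N(R)$, add it to $A$, and recompute $R$. By Observation 2, after at most $k$ steps we have $C_j\subseteq R$ and $|N(R)|\le k$. Since $R$ avoids $W$, the set $N(C_j)\cap W$ is a subset of $N(R)$, and we guess it. This takes $k^{O(k)}$ guesses for each $j$.

Remove all these sets from $W$. While $G[W]$ has a $\lambda_i$-split, guess a side containing $C_i$ and replace $W$ by it. As $|W\setminus C_i|\le k$, there are at most $k$ such steps. The final set $W$ is $\lambda_i$-connected, contains $C_i$, and has no neighbor in any other cluster. Replacing $C_i$ by $W$ therefore gives a solution. We delete $N[W]$ from the graph, subtract $|N(W)|$ from the budget, and drop the demand $\lambda_i$.

Over all large demands there are $2^{O(k^3\log k)}$ outcomes. Finally, guess which component of the remaining graph serves each remaining demand. Theorem 4 gives the minimum cost, up to $k$, for each component. A component that serves no demand must be deleted entirely. ∎

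The next lemma lets us reduce the number of clusters. Vertices adjacent to two clusters can be plentiful, as on a long path between two roots. Vertices adjacent to three clusters cannot.

**Lemma 8.** *Given $G$, $k$ and vertices $r_1,r_2,r_3$, one can compute in time $k^{O(k)}n^{O(1)}$ a set $L$ of $k^{O(k)}$ vertices with the following property. If $|S|\le k$ and $r_1,r_2,r_3$ lie in distinct components $C_1,C_2,C_3$ of $G-S$, then $L$ contains every vertex adjacent to all three components.*

*Proof.* We maintain sets $A_i\subseteq C_i$, starting with $A_i=\{r_i\}$. For $\{i,j,l\}=\{1,2,3\}$, put $B_i=N[A_j\cup A_l]$ and $R_i=R(A_i,B_i)$. Since $C_i$ avoids $B_i$, we have $|N(R_i)|\le k$.

If $C_i\not\subseteq R_i$ for some $i$, guess a vertex of $C_i\cap N(R_i)$ and add it to $A_i$. By Observation 2, this increases $\nu(A_i,B_i)$, and the other two values do not decrease. After at most $3k$ steps, $C_i\subseteq R_i$ for all $i$. We discard branches in which a value exceeds $k$ or some $A_i$ meets $B_i$. Let $L$ be the union of the sets $N(R_1)$ over the search tree.

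Consider the end of the correct branch, and define
$$R_i'=R_i\setminus(N[R_j]\cup N[R_l]).$$
Since $R_j$ and $R_l$ avoid $N[A_i]$, we have $A_i\subseteq R_i'$. Minimality gives $|N(R'_i)|\ge|N(R_i)|$.

For a vertex $v$, let $a(v)$ and $a'(v)$ count the indices $i$ with $v\in N(R_i)$ and with $v\in N(R_i')$, respectively. Note that $v\in N(R'_i)$ implies $v\in N[R_i]$ and $v\notin R_j\cup R_l$. There are three cases.

- If $v$ lies in none of the sets $R_i$, then $a'(v)\le a(v)$.
- If $v$ lies in exactly one set $R_i$, then $a'(v)\le1$. Equality requires $v\in R_i\setminus R'_i$, and then $a(v)\ge1$.
- If $v$ lies in at least two of the sets, then $a'(v)=0$.

So $a'(v)\le a(v)$ for every $v$. Since $\sum_va'(v)\ge\sum_va(v)$, equality holds for every $v$.

Now let $v\in N[R_1]\cap N[R_2]\cap N[R_3]$. If $v$ lay in exactly one of the sets $R_i$, we would have $a(v)=2>a'(v)$. If it lay in exactly two, we would have $a(v)=1>a'(v)$. Hence $v$ belongs to $I=R_1\cap R_2\cap R_3$ or to all three sets $N(R_i)$. In particular, $N(I)\subseteq N(R_1)$.

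The set $C_1$ is connected, avoids $N(R_1)$, and contains $r_1\notin I$. It therefore avoids $N[I]$. A vertex adjacent to $C_1$, $C_2$ and $C_3$ lies in all three sets $N[R_i]$ but not in $I$. So it lies in $N(R_1)\subseteq L$. ∎

*Proof of Theorem 2.* Put $\lambda=\lambda_1$. In view of Lemma 7, it remains to obtain the exponent $O(1+k/\lambda)$. We may assume $t\le n$.

Fix a solution with deleted set $S$. We maintain a set $S_0\subseteq S$ and roots of some distinct clusters. Both are initially empty. We apply the first applicable rule below until none applies. The algorithm guesses which rule this is, and when to stop.

**Rule 1.** *Some component of $G-S_0$ has a $\lambda$-split.* Take a split of minimum order and a vertex $z$ of its separator. By minimality, $z$ has a neighbor in each strict side. By Observation 1, these two neighbors and $z$ cannot all lie in one cluster, so one of the three is in $S$. Guess it and add it to $S_0$.

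**Rule 2.** *Some vertex of $S\setminus S_0$ is adjacent to three rooted clusters.* Guess the three roots, guess the vertex using Lemma 8, and add it to $S_0$.

**Rule 3.** *Some component of $G-S_0$ contains at least two clusters, and one of them, $C$, has no root.* Guess a root of $C$.

Rules 1 and 2 are applied at most $k$ times in total, with $k^{O(k)}$ choices each time. To bound the uses of Rule 3, consider
$$\Phi=\sum_{s\in S}\min\{3,\ \text{number of rooted clusters adjacent to }s\}\le3k.$$
When Rule 3 is applied, the component containing $C$ has no $\lambda$-split. The neighbors of $C$ in that component separate it from another cluster, so $C$ has at least $\lambda$ neighbors in $S\setminus S_0$. Since Rule 2 does not apply, each of them is adjacent to at most two rooted clusters. So $\Phi$ increases by at least $\lambda$.

Hence at most $3k/\lambda$ roots are guessed, and the search has $2^{O(k^2\log k)}n^{3k/\lambda}$ outcomes.

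At the end of the correct branch, the components of $G-S_0$ with at least two clusters are exactly those with at least two roots. Together they contain at most $3k/\lambda$ clusters. Guess the demands of these clusters, in at most $n^{3k/\lambda}$ ways. Lemma 7 then gives the minimum cost for the union of these components.

Every other component contains at most one cluster. The cost of using it for a given demand is computed by Lemma 7 with $t=1$, treating costs above $k$ as infinite. The cost of using it for no demand is its number of vertices. A minimum-cost perfect matching, with dummy demands for the unused components, gives the best assignment of the remaining demands. We accept if the total cost, including $|S_0|$, is at most $k$. ∎

## 5 Lower bounds

*Proof of Theorem 3(1).* Let $(F,h)$ be an instance of Clique, where $h\ge2$ and $F$ has at least $h+2$ vertices. Build a clique, called the *core*, that contains $\lambda$ copies of each vertex of $F$. For every edge $xy$ of $F$, add a new clique on $\lambda+1$ vertices and join it completely to the copies of $x$ and $y$. Put $k=h\lambda$ and $t=\binom h2+1$, and let all demands be $\lambda$.

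If $F$ has a clique of size $h$, delete all copies of its vertices. This detaches $\binom h2$ edge cliques, each of which is $\lambda$-connected. Every other edge clique is still joined completely to at least $\lambda$ core vertices, so the rest of the graph is $\lambda$-connected too.

Conversely, in any solution the surviving core vertices lie in one component. Each other component lies in the clique of an edge for which all copies of both ends were deleted. Different components give different edges. So $F$ has $\binom h2$ edges among at most $h$ vertices.

Clique is W[1]-hard, and under ETH it has no $f(h)n^{o(h)}$-time algorithm [3]. Both claims follow. ∎

*Proof of Theorem 3(2).* We reduce from Multicolored Clique [6]. There are $h\ge2$ color classes, each identified with $\{1,\dots,m\}$. For each pair $e=ij$ with $i<j$, there is a nonempty edge set $E_e\subseteq\{1,\dots,m\}^2$. The idea is to let one cluster enforce an inequality and the other cluster enforce the reverse inequality.

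*Encoding the choices.* Put $\theta=m^2+m+1$. We use one *ladder* for each color and one for each pair.

- Ladder $i$ has $n_i=m$ choices. It has a *rail* of type $0$ and a rail of type $e$ for each pair $e$ containing $i$.
- Ladder $e$ has $n_e=|E_e|$ choices, and rails of types $0$ and $e$. Its choices are the edges $(a,b)\in E_e$, in decreasing order of $ma+b$.

For $e=ij$, define
$$F_{i,e}(p)=mp,\qquad F_{j,e}(p)=p,\qquad F_{e,e}(p)=\theta-ma-b,$$
where $(a,b)$ is the $p$-th edge of $E_e$. Extend each function by $F_{x,e}(0)=0$ and $F_{x,e}(n_x+1)=\theta$. All these functions are strictly increasing.

Given a choice $p_x$ for each ladder $x$, let
$$\Sigma_e=F_{i,e}(p_i)+F_{j,e}(p_j)+F_{e,e}(p_e).$$
Then $\Sigma_e=\theta$ if and only if the chosen edge of $E_e$ is $(p_i,p_j)$. So a multicolored clique exists exactly when some choices give $\Sigma_e=\theta$ for every pair $e$.

*The graph.* Let $k=h^2+h(h-1)$ be the number of rails. Put $w=k+1$ and $\lambda=w\theta(h+2)$. Both demands equal $\lambda$. Every clique below has $\lambda+1$ vertices.

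- For each type $\tau$, there are two cliques $L_\tau$ and $R_\tau$, called the left and right *poles*.
- The rail of type $\tau$ in ladder $x$ consists of cliques $Q_{x,\tau,1},\dots,Q_{x,\tau,n_x+1}$ and $n_x$ *connector* vertices. The $p$-th connector is joined completely to $Q_{x,\tau,p}$ and $Q_{x,\tau,p+1}$. The first clique is joined completely to $L_\tau$, and the last one to $R_\tau$.
- For each rail of type $e\ne0$ in ladder $x$ and each $p\le n_x+1$, there is a matching with $w\,(F_{x,e}(p)-F_{x,e}(p-1))$ edges between $Q_{x,0,p}$ and $Q_{x,e,p}$.
- For each pair $e$, there is a matching with $\lambda-w\theta$ edges between $L_0$ and $L_e$, and one with $\lambda-2w\theta$ edges between $R_0$ and $R_e$.

The graph has polynomial size, and every matching has more than $k$ edges.

*From choices to solutions.* Given choices $p_x$, delete the $p_x$-th connector on every rail of ladder $x$. The graph falls into a left and a right component.

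In either component, a pole and the remaining parts of its rails form a $\lambda$-edge-connected piece. The only edges between pieces join the piece of type $0$ to a piece of type $e$. Their numbers on the left and on the right are
$$\lambda-w\theta+w\Sigma_e\qquad\text{and}\qquad\lambda-2w\theta+w(3\theta-\Sigma_e).$$
Both components are therefore $\lambda$-edge-connected if and only if $\Sigma_e=\theta$ for all $e$.

*Every solution has this form.* Delete at most $k$ vertices so that two $\lambda$-edge-connected components remain. Every clique has survivors. The survivors of two cliques that are joined completely, or by one of the matchings, lie in the same component. So all left poles lie in one component, and so do all right poles. The same holds for all cliques at the same position of a ladder.

Suppose that some component contains no vertex of a pole. Then it lies in a single ladder. It contains survivors of a clique, and hence meets both the rail of type $0$ and another rail. At most $(h-1)w\theta<\lambda$ edges join the rail of type $0$ to the other rails of that ladder. This contradicts $\lambda$-edge-connectivity.

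Thus the left and right poles lie in different components. Every rail must then lose a connector, which uses the whole budget. Since cliques at the same position stay together, all rails of a ladder lose the connector at the same position. The solution therefore comes from choices $p_x$, and these satisfy $\Sigma_e=\theta$ for all $e$. ∎

## 6 Conclusion

We determined the parameterized complexity of clustering with prescribed connectivities for each combination of edge or vertex deletions with edge or vertex connectivities. The two kinds of connectivity are both tractable under edge deletions. Under vertex deletions they differ already for two clusters.

We have not shown that the factor $2^{O(k^4)}$ is optimal, and we do not expect it to be. It comes from combining $O(k)$ tables of size $2^{O(k^3)}$, and it remains open whether CGVC has a single-exponential algorithm. There is also a gap in the dependence on $t$ in Theorem 2. Our exponent is linear in $t$, while the reduction for Theorem 3(1) only excludes exponents $o(\sqrt t)$.
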